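\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\1}{\mathds 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\fd}{\xrightarrow{\,f.d.\,}}
\newcommand{\Lone}{\xrightarrow{\,L^1\,}}

\title{Second order limit theory for functionals of\\ stable moving averages under sharp tail conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

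\begin{abstract}
We study the fluctuations around the ergodic limit of variational functionals of stationary increments moving averages driven by a symmetric $\beta$-stable L\'evy process. The results hold on the whole parameter range of that limit, critical values included, for any Appell rank and for measurable test functions subject only to tail conditions of sharp order. This covers the cases left open by Basse-O'Connor, Heinrich and Podolskij, removes their smoothness assumption, and strengthens their non-Gaussian limit theorems to convergence in $L^1$. We also treat summands with heavier tails, and obtain second order limit theorems for the power variation with any exponent in $(-1,\beta)$. The main tool is a bound on the distance between the statistic and its first Poisson chaos that involves only a moment of the test function.
\end{abstract}

\section{Introduction}

Many statistics of a process observed at high frequency are sums of a function of its rescaled increments. A law of large numbers for such a sum gives consistent estimators, and the second order theory describes their accuracy. For heavy-tailed fractional processes, such as the linear fractional stable motion, the second order theory has several regimes, and only some of them have been identified.

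Let $L$ be a two-sided symmetric $\beta$-stable L\'evy process, $\beta\in(0,2)$, and let
\[
X_t=\int_{-\infty}^t\{g(t-s)-g_0(-s)\}\,dL_s ,
\]
where $g,g_0$ vanish on $(-\infty,0)$ and $g(t)\sim t^\alpha$ as $t\downarrow0$. With $H=\alpha+1/\beta$, the statistic of interest is
\[
V(f;k)^n=\frac1n\sum_{i=k}^nf(n^H\Delta^n_{i,k}X),\qquad \Delta^n_{i,k}X=\sum_{j=0}^k(-1)^j\binom kjX_{(i-j)/n}.
\]
The test functions used in estimation include
\begin{equation}\label{examples}
|x|^p,\qquad |x|^{-p},\qquad \log|x|,\qquad \cos(ux),\qquad \sin(ux),\qquad \1_{(-\infty,u]}(x).
\end{equation}
Basse-O'Connor, Heinrich and Podolskij \cite{BHP}, extending the results on power variation in \cite{BLP}, showed that $V(f;k)^n$ converges to a constant if the summands are integrable and $\gamma:=\beta(k-\alpha)>1$. Under a smoothness and growth condition on a smoothed version of $f$, their Assumption (B), they proved three second order results. These are a central limit theorem for $\gamma>2$, a $\gamma$-stable limit for $\gamma<2$ when the Appell rank exceeds one at every scale, and a $\beta$-stable limit for rank one when $\beta>1$ and $\alpha>k-1$. The case $\gamma=2$ is not covered, and the rank one case with $\beta\le1$ or $\alpha\in[k-2/\beta,k-1]$ is posed as an open problem in \cite[Remark 2.7(iii)]{BHP}.

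More is known for stationary sequences. Central limit theorems for bounded $f$ are due to \cite{Hsi,PT}. Some unbounded $f$ are treated in \cite{PTA,MOP}, and analysis on Poisson space is applied to regular $f$ in \cite{BPT,KW}. For long memory linear processes in discrete time, the $\beta$-stable limit was found in \cite{KS} and the $\gamma$-stable limit in \cite{Sur,Hon}, for bounded $f$. Liu, Xiong and Xu \cite{LXX} and Xiong, Xu and Yu \cite{XXY} completed this picture, including the critical cases, for $f\in L^1(\R)\cap L^2(\R)$. This class contains none of the functions \eqref{examples}. For $f(x)=|x|^p$ with $\beta/2<p<\beta$ the summands have infinite variance. Here Stojanovic and Samorodnitsky \cite{SS} recently proved a stable limit theorem for mixed moving averages, assuming $p>1$ and a kernel decay that in our notation reads $\gamma>\max(4+\beta,4\beta)$. They do not treat $p=\beta/2$.

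In this paper we obtain second order limits for all $\gamma>1$ and all Appell ranks, without Assumption (B). For light-tailed summands the limits in the open cases mostly have the form known from discrete time. What is new there is the high frequency setting, the class of test functions and the mode of convergence. Integer values of $\alpha$ are an exception and lead to different limits, which depend on the exact Appell rank. We then turn to heavy-tailed summands. For the present model we replace the conditions of \cite{SS} by $\gamma>\beta/p$, show that this threshold is sharp, and find the limits on the boundaries $\gamma=\beta/p$ and $p=\beta/2$. We do the same for negative powers.

Section~\ref{sec2} contains the assumptions and results, and Section~\ref{sec3} some preliminaries. The proofs occupy Sections~\ref{sec4} and~\ref{sec5}. Three technical lemmas are proved in Section~\ref{sec6}.

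\section{The setting and main results}\label{sec2}

Let $\rho_L$ be the scale parameter of $L_1$, let $\nu(dx)=c_L|x|^{-1-\beta}dx$ be the L\'evy measure, and let $N$ be the jump measure of $L$. A tilde denotes compensation, so $\wt N=N-ds\,\nu(dx)$. The variable $S$ is symmetric $\beta$-stable with scale parameter $1$. The following assumption is in force throughout. Its conditions on $g$ are part of Assumption (A2) of \cite{BHP}.

\medskip\noindent
\textbf{Assumption (K):} {\it We have $g(t)=t^\alpha\zeta(t)$ for $t\ge0$, where $0<\alpha<k-1/\beta$, $\zeta\in C^k([0,\infty))$ and $\zeta(0)=1$, and $|g^{(k)}(t)|\le Ct^{\alpha-k}$ for all $t>0$. The function $f$ is measurable and $\E|f(S)|<\infty$.}

\medskip
Only the increments $\Delta^n_{i,k}X$ will be used, and these are well defined under (K). Put
\[
d=k-\alpha,\qquad \gamma=\beta d>1,\qquad \bar H=1+H-k=1-\frac{\gamma-1}\beta,\qquad k_\alpha=\alpha(\alpha-1)\cdots(\alpha-k+1).
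\]
Note that $\bar H-1/\gamma$ has the sign of $1-d$. Further, let
\[
h(v)=\sum_{j=0}^k(-1)^j\binom kj(v-j)_+^\alpha,\qquad \rho_0=\rho_L\|h\|_{L^\beta(\R)},
\]
\[
\mu_\rho=\E f(\rho S),\qquad \Phi_\rho(y)=\E f(y+\rho S)-\mu_\rho,\qquad b_\rho=\Phi_\rho'(0).
\]
The function $\Phi_\rho$ is always smooth (Lemma~\ref{lemPhi}). We omit the index when $\rho=\rho_0$. The Appell rank is $m^\star=\inf\{m\ge1:\Phi^{(m)}(0)\neq0\}\le\infty$. We state the results for
\[
S_n(f)_t=\sum_{i=k}^{[nt]}\big(f(n^H\Delta^n_{i,k}X)-\mu\big),\qquad t\in[0,1],
\]
so that $S_n(f)_1=n(V(f;k)^n-\mu)+O(1)$. Convergence in law of the finite dimensional distributions is denoted by $\fd$, and convergence in $L^1(\P)$ for each $t$ by $\Lone$. Convergence in law is called stable if it holds jointly with any random variable on the original space. The process $W$ is a standard Brownian motion independent of $L$.

\subsection{General test functions}

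We use two tail conditions.

\medskip\noindent
\textbf{Assumption (T$_q$):} {\it $x^q\,\P(|f(S)|>x)\to0$ as $x\to\infty$.}

\smallskip\noindent
\textbf{Assumption (G):} {\it $\int_{|y|>1}|\Phi(y)|^r\,\nu(dy)<\infty$ for some $r>\gamma$.}

\medskip\noindent
Both (T$_\gamma$) and (G) hold if $\E|f(S)|^r<\infty$ for some $r>\gamma$, by Lemma~\ref{lemPhi}. With $Y_l=\int h(l-s)\,dL_s$, the limits are built from
\begin{gather*}
\eta^2=\sum_{l\in\Z}\operatorname{cov}\big(f(Y_0),f(Y_l)\big),\qquad \kappa_\pm=\int_0^\infty\Phi(\pm k_\alpha v^{-d})\,dv,\qquad \sigma_\kappa^2=\frac{c_L}\beta(\kappa_+^2+\kappa_-^2),\\
Z_t=\int_0^t\!\int_\R\kappa_{\sgn x}|x|^{1/d}\,\wt N(ds,dx),\qquad A_t=\int_{-\infty}^t\Big(\int_{s\vee0}^tg^{(k)}(u-s)\,du\Big)dL_s .
\end{gather*}
The proofs show that each of these is well defined where it is used. The process $Z$ is a $\gamma$-stable L\'evy process, and $A$ is symmetric $\beta$-stable.

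\begin{theo}\label{thA}
\begin{itemize}
\item[(i)] If $\gamma>2$ and $\E f(S)^2<\infty$, then $n^{-1/2}S_n(f)\to\eta W$ in law in $D([0,1])$.
\item[(ii)] If $\gamma=2$ and (T$_2$) and (G) hold, then $(n\log n)^{-1/2}S_n(f)\fd\sigma_\kappa W$.
\item[(iii)] Let $\gamma<2$, and let $\alpha<k-1$ or $b=0$. If (T$_\gamma$) and (G) hold, then $n^{-1/\gamma}S_n(f)\Lone Z$.
\item[(iv)] If $\alpha\ge k-1$ and (T$_{1/\bar H}$) holds, then $n^{-\bar H}S_n(f)\Lone bA$.
\end{itemize}
\end{theo}

\begin{remark}
The four cases exhaust the parameter range. Part (i) is a functional version of \cite[Theorem 2.5]{BHP} with no condition on $f$ beyond finite variance. Parts (iii) and (iv) extend \cite[Theorem 2.6]{BHP} and identify its limits as explicit functionals of $L$. The rank matters only if $\alpha\ge k-1$, and then only at the single scale $\rho_0$.
\end{remark}

If $\alpha$ is an integer, then $k_\alpha=0$ and the limits in (ii) and (iii) vanish. The next theorem gives the finer behaviour. Let $F$ be a measurable version of $F_u=\int_{-\infty}^ug^{(k)}(u-s)\,dL_s$, and for $m^\star<\infty$ put
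\[
B_t=\frac{\Phi^{(m^\star)}(0)}{m^\star!}\int_0^tF_u^{m^\star}\,du .
\]

\begin{theo}\label{thB}
Let $\alpha\in\N$ and $\E f(S)^2<\infty$, and set $\theta^\star=m^\star(k-H)$. If $\theta^\star<1/2$, then $n^{\theta^\star-1}S_n(f)_t\to B_t$ in probability for each $t$. Otherwise
\[
n^{-1/2}S_n(f)\fd\eta W+B\1_{\{\theta^\star=1/2\}}.
\]
\end{theo}

\subsection{Heavy-tailed summands}

The tail conditions above can fail because $f$ grows too fast or because it has a pole. For the first situation let $0<p<\beta$ and $f_p(x)=|x|^p(c_+\1_{\{x>0\}}+c_-\1_{\{x<0\}})$. Let $N'$ be obtained from $N$ by attaching independent $\mathcal U(0,1)$ marks to its points, on an extension of the probability space. For $pd>1$ define
\[
\lambda_\pm(u)=\sum_{l=0}^\infty f_p(\pm h(l+u)),\qquad \Lambda_t=\int_0^t\!\int_\R\!\int_0^1\lambda_{\sgn x}(u)|x|^p\,\wt N'(ds,dx,du).
\]

\begin{theo}\label{thC}
Let $f$ be locally square integrable with $f(x)=f_p(x)+o(|x|^p)$ as $|x|\to\infty$. Suppose that $q:=\beta/p\le\gamma\wedge2$, and that $b=0$ or $p\ge\beta\bar H$.
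\begin{itemize}
\item[(i)] If $q<\gamma\wedge2$, then $n^{-1/q}S_n(f)\fd\Lambda+bA\1_{\{p=\beta\bar H\}}$, and the convergence is stable.
\item[(ii)] If $q=\gamma<2$, then $(n^{1/\gamma}\log n)^{-1}S_n(f)_t\Lone\gamma^{-1}\int_0^t\int_\R f_p(k_\alpha x)\,\wt N(ds,dx)$.
\item[(iii)] If $q=2<\gamma$, then $(n\log n)^{-1/2}S_n(f)\fd\sigma W$ with $\sigma^2=\frac{c_L}\beta\int_0^1(\lambda_+^2+\lambda_-^2)\,du$.
\item[(iv)] If $q=2=\gamma$, then $(n\log^3n)^{-1/2}S_n(f)\fd\sigma W$ with $\sigma^2=\frac{c_L}{12\beta}|k_\alpha|^\beta(c_+^2+c_-^2)$.
\end{itemize}
\end{theo}

For the second situation let $\pi_\rho$ denote the density of $\rho S$, and put $\mathcal E(z)=e^{\ii z}-1-\ii z$.

\begin{theo}\label{thD}
Let $f(x)=|x|^{-p}\1_{\{x\ne0\}}$ with $0<p<1$, and suppose that $q:=1/p\le\gamma\wedge2$.
\begin{itemize}
\item[(i)] If $q<2$, then $n^{-1/q}S_n(f)\fd\Gamma+Z\1_{\{q=\gamma\}}$. Here $\Gamma$ is a $q$-stable L\'evy process, independent of $L$, with $\log\E e^{\ii\theta\Gamma_1}=\pi_{\rho_0}(0)\int_\R\mathcal E(\theta f(y))\,dy$.
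\item[(ii)] If $q=2$, then $(n\log n)^{-1/2}S_n(f)\fd\sigma W$ with $\sigma^2=2\pi_{\rho_0}(0)+\sigma_\kappa^2\1_{\{\gamma=2\}}$.
\end{itemize}
\end{theo}

\begin{remark}
(i) The exponents excluded by the hypotheses of Theorems~\ref{thC} and~\ref{thD} fall under Theorem~\ref{thA}. Thus each function in \eqref{examples} is covered whenever $\E|f(S)|<\infty$. For power variations the normalisation is $n^{1/\min(2,\gamma,q)}$, up to the stated logarithms. A similar competition between heavy tails and long memory was found for Gaussian sequences in \cite{SH}.

(ii) The orders $2$, $\gamma$ and $1/\bar H$ of the tail conditions in Theorem~\ref{thA} cannot be lowered. Indeed, $|x|^{-1/q}$ satisfies (G) and has all moments of order below $q$, and by Theorem~\ref{thD} each conclusion fails for it when $q$ is below the respective order. The functions $|x|^{-p}$ and $x+|x|^{-p}$ satisfy Assumption (B) of \cite{BHP} for all $p\in(0,1)$. Hence \cite[Theorem 2.6]{BHP}, as stated in the arXiv version, also needs a tail condition of this kind.

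(iii) We prove tightness only in Theorem~\ref{thA}(i). In contrast, \cite{SS} obtain $M_1$-convergence, under their stronger conditions and for kernels of constant sign, in a wider class of processes. If a limit above vanishes and Theorem~\ref{thB} does not apply, for instance when $\kappa_+=\kappa_-=0$ by cancellation, our result is only an upper bound on the order of $S_n(f)$.
\end{remark}

\subsection{Outline of the proofs}

We compare $S_n(f)$ with a single Poisson integral, in which each jump of $L$ acts separately through $\Phi$. This is the continuous time form of an approximation due to Surgailis \cite{Sur}. Our contribution is the error bound in Proposition~\ref{propRed}, which involves only a moment of $f(S)$ of order $r\in[1,2]$.

To prove it, we write one increment of $X$ as the endpoint of a stable L\'evy process on $[0,1]$, in such a way that the remote past of $L$ corresponds to a short initial interval $[0,\tau]$. Conditioning on this interval multiplies the variance of the $m$th chaos by $\tau^m$. This is the mechanism behind the maximal correlation inequality of \cite{DKS}, and it gives a bound for $r=2$. We show that a bound of the same order holds for $r=1$, and interpolate. As the error is linear in $f$, truncation then gives access to heavy tails.

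\section{Preliminaries}\label{sec3}

We always take $n$ large. The constants $c,C>0$ do not depend on $n$ or $t$, nor on a function whose norm appears in the estimate. We write $\|\cdot\|_r$ for the norm of $L^r(\P)$ and $|\cdot|_r$ for that of $L^r(\nu)$. Functions in $L^r(\nu)$ are set to $0$ at the origin. The image of $\nu$ under $x\mapsto ax$ is $|a|^\beta\nu$, so
\begin{equation}\label{scal}
|\psi(a\,\cdot)|_r^r=|a|^\beta|\psi|_r^r .
\end{equation}
For a Poisson random measure $\Pi$, the compensated integral $\wt\Pi(G)$ is defined for $G$ in the space $L^1+L^2$ of the intensity measure, and
\begin{equation}\label{poi}
\|\wt\Pi(G)\|_r\le2\|G\|_{L^r},\qquad 1\le r\le2 .
\end{equation}
This is clear for $r=1,2$ and follows in general from the Riesz--Thorin theorem. In particular, $\wt\Pi(G_n)\to0$ in $L^1(\P)$ if $G_n\to0$ pointwise with a majorant in $L^1+L^2$.

The process $L^n_s=n^{1/\beta}L_{s/n}$ has the law of $L$. Let $N^n$ be its jump measure, and let $\E_j$ be the conditional expectation given the restriction of $N^n$ to $(-\infty,j]\times\R$. For $\phi\in L^\beta(\R)$ vanishing on $(-\infty,0)$, put $Y_i(\phi)=\int\phi(i-s)\,dL^n_s$. Then
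\[
Y^n_i:=n^H\Delta^n_{i,k}X=Y_i(\phi_n),\qquad \phi_n(v)=n^\alpha\sum_{j=0}^k(-1)^j\binom kjg\Big(\frac{v-j}n\Big).
\]
We also write $\wt g_n(v)=n^d\phi_n(nv)\1_{\{nv>k\}}$.

\begin{lem}\label{lemKer}
For $v\ge0$,
\begin{equation}\label{ker1}
|\phi_n(v)|+|h(v)|\le C(1+v)^{-d},\qquad |\phi_n(v)-h(v)|\le Cn^{-1}(1+v)^{1-d},
\end{equation}
and for $v\ge k+1$,
\begin{equation}\label{ker2}
v^d\phi_n(v)=k_\alpha+O(1/v+v/n).
\end{equation}
Moreover, $\wt g_n(v_n)\to g^{(k)}(v)$ whenever $v_n\to v>0$. If $\alpha\in\N$, then $h=0$ on $[k,\infty)$ and
\begin{equation}\label{ker3}
|\wt g_n(v)|\le C(1+|v|)^{-d},\qquad \int_k^\infty|\phi_n|^\beta\,dv\le Cn^{1-\gamma}.
\end{equation}
\end{lem}

\begin{proof}
For $v\le k+1$ use $n^\alpha g(u/n)=u^\alpha\zeta(u/n)$, $u\ge0$. For $v>k$, with $\bar u=u_1+\dots+u_k$,
\begin{equation}\label{ker4}
\phi_n(v)=n^{-d}\int_{[0,1]^k}g^{(k)}\Big(\frac{v-\bar u}n\Big)du,\qquad h(v)=k_\alpha\int_{[0,1]^k}(v-\bar u)^{-d}du .
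\end{equation}
By (K) and the Leibniz rule, $|g^{(k)}(t)-k_\alpha t^{-d}|\le Ct^{1-d}$ for all $t>0$. If $\alpha\in\N$, then $g\in C^k([0,\infty))$, so $|g^{(k)}(t)|\le C(1+t)^{-d}$. Inserting these bounds and (K) into \eqref{ker4} gives the claims.
\end{proof}

The scale parameter of $Y^n_i$ is $\rho_n=\rho_L\|\phi_n\|_{L^\beta(\R)}$. By Lemma~\ref{lemBias},
\begin{equation}\label{bias}
|\rho_n-\rho_0|\le C\ell_n/n,\qquad\text{where}\quad \ell_n=\sum_{j=1}^nj^{1-\gamma}.
\end{equation}
Put $\chi(y)=y\1_{\{|y|\le1\}}$, which lies in $L^r(\nu)$ for $r>\beta$, and $\Psi_\rho=\Phi_\rho-b_\rho\chi$.

\begin{lem}\label{lemPhi}
We have $\Phi_\rho\in C^\infty(\R)$. For $\rho,\rho'$ in a compact subset of $(0,\infty)$ and $r\ge1$,
\begin{gather*}
|\mu_\rho|+|b_\rho|+|\Psi_\rho|_r\le C\|f(S)\|_r,\\
|\mu_\rho-\mu_{\rho'}|+|b_\rho-b_{\rho'}|+|\Psi_\rho-\Psi_{\rho'}|_1+\sup_{[-1,1]}|\Phi_\rho-\Phi_{\rho'}|\le C|\rho-\rho'|\,\|f(S)\|_1 .
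\end{gather*}
\end{lem}

\begin{proof}
Let $w(y)=(1+|y|)^{-1-\beta}$. It is classical that $\pi_1\ge cw$ and $|\pi_1^{(j)}(y)|\le C_j(1+|y|)^{-j}w(y)$ for $j\ge0$; see \cite[Chapter 2]{Zol}. Hence every $y$-derivative of $\pi_\rho$ and of $\partial_\rho\pi_\rho$ is $O(w)$. We may therefore differentiate under the integral in
\[
\Phi_\rho(y)=\int f(u)\big(\pi_\rho(u-y)-\pi_\rho(u)\big)du .
\]
This bounds $b_\rho$ and gives $|\Psi_\rho(y)|\le Cy^2\|f(S)\|_1$ for $|y|\le1$. For $|y|>1$, Jensen's inequality gives $|\Psi_\rho(y)|^r\le C\int|f(u)|^r(w(u-y)+w(u))\,du$. We integrate this against $\nu$ and use $w*w\le Cw$ to get the first estimate. The second follows in the same way with $\pi_\rho-\pi_{\rho'}$ in place of $\pi_\rho$.
\end{proof}

Finally, for $q\in(1,2]$ and $\vartheta\in\{0,1\}$ we set
\[
a_n(q,\vartheta)=n^{1/q}\log^\vartheta n\quad\text{if }q<2,\qquad a_n(2,\vartheta)=n^{1/2}\log^{\vartheta+1/2}n .
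\]

\section{Proofs of Theorems~\ref{thA} and~\ref{thB}}\label{sec4}

\subsection{Reduction to the first chaos}

Let $(Q_\tau)_{\tau\in[0,1]}$ be a symmetric $\beta$-stable L\'evy process such that $Q_1$ has scale parameter $\rho$. Let $\Pi$ be its jump measure and $(\G_\tau)$ its filtration. Define
\[
R(f)=f(Q_1)-\mu_\rho-\int_0^1\!\int_\R\Phi_\rho(y)\,\wt\Pi(d\tau,dy).
\]

\begin{lem}\label{lemKey}
Let $\rho$ range over a compact subset of $(0,\infty)$. For $r\in[1,2]$ and $\tau\in[0,1]$,
\begin{equation}\label{key1}
\big\|\E[R(f)\,|\,\G_\tau]\big\|_r\le C\tau\|f(S)\|_r .
\end{equation}
For $0\le\tau'\le\tau<1$,
\begin{equation}\label{key2}
\big\|\E[f(Q_1)\,|\,\G_\tau]-\E[f(Q_1)\,|\,\G_{\tau'}]\big\|_2^2\le\frac{\tau-\tau'}{1-\tau}\operatorname{var}f(Q_1).
\end{equation}
\end{lem}

\begin{proof}
\emph{The case $r=2$.} A square integrable function $U$ of $\Pi$ has the orthogonal expansion $U=\E U+\sum_{m\ge1}I_m(\E D^mU)/m!$. Here $I_m$ is the $m$-fold compensated integral and $D$ is the difference caused by adding one point \cite[Theorem 1.3]{LP}. Take $U=f(Q_1)$. Adding the point $(\tau,y)$ changes $Q_1$ to $Q_1+y$. So the kernels do not depend on the time variables, and the first kernel is $\Phi_\rho$.

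Conditioning on $\G_\tau$ restricts each time variable to $[0,\tau]$. If the $m$th term has variance $v_m$, its conditional expectation therefore has variance $\tau^mv_m$. The square of the left side of \eqref{key1} is thus $\sum_{m\ge2}\tau^mv_m\le\tau^2\operatorname{var}U$. The left side of \eqref{key2} equals $\sum_m(\tau^m-\tau'^m)v_m$, and \eqref{key2} follows from $m\tau^{m-1}\le(1-\tau)^{-1}$.

\emph{The case $r=1$.} Let $\|f(S)\|_1=1$. By \eqref{poi} and Lemma~\ref{lemPhi} we have $\|R(f)\|_1\le C$, so we may assume $\tau\le1/2$. Let $\rho'=(1-\tau)^{1/\beta}\rho$, and let $Q'$ be $Q$ without its jumps of modulus greater than $1$. Then
\[
\E[R(f)\,|\,\G_\tau]=(\mu_{\rho'}-\mu_\rho)+(b_{\rho'}-b_\rho)\chi(Q_\tau)-\int_0^\tau\!\!\int\Psi_\rho\,d\wt\Pi+\Psi_{\rho'}(Q_\tau)+b_\rho\big(\chi(Q_\tau)-Q'_\tau\big).
\]
The first three terms are $O(\tau)$ in $L^1$ by Lemma~\ref{lemPhi} and \eqref{poi}. By scaling, the density of $Q_\tau$ is at most $C\tau|y|^{-1-\beta}$. Hence $\E|\Psi_{\rho'}(Q_\tau)|\le C\tau|\Psi_{\rho'}|_1\le C\tau$. If $Q$ has no jump of modulus greater than $1$ up to time $\tau$, then $|\chi(Q_\tau)-Q'_\tau|\le(Q'_\tau)^2$. The complementary event is independent of $Q'$ and has probability $O(\tau)$. Therefore
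\[
\E|\chi(Q_\tau)-Q'_\tau|\le\E(Q'_\tau)^2+C\tau(1+\E|Q'_\tau|)\le C\tau .
\]

The map $f\mapsto\E[R(f)\,|\,\G_\tau]$ is linear, so the Riesz--Thorin theorem gives \eqref{key1} for $1<r<2$.
\end{proof}

We transfer the lemma to a variable $Y_i(\phi)$. Put
\[
\tau_\phi(v)=\int_v^\infty|\phi|^\beta\Big/\int_0^\infty|\phi|^\beta .
\]
Let $\Pi$ be the image of $N^n$, restricted to $\{\phi(i-s)\neq0\}$, under the map
\[
(s,x)\mapsto\big(\tau_\phi(i-s),\,x\phi(i-s)\big).
\]
It is a Poisson measure on $[0,1]\times\R$ with intensity $\|\phi\|_{L^\beta}^\beta\,d\tau\,\nu(dy)$. So it is the jump measure of a process $Q$ as above, and $Q_1=Y_i(\phi)$. Almost surely, the points of $\Pi$ up to time $\tau_\phi(m)$ are exactly those coming from $s\le i-m$. Hence on functions of $\Pi$ the operator $\E_{i-m}$ acts as $\E[\,\cdot\,|\,\G_{\tau_\phi(m)}]$.

For $\phi=\phi_n$ we denote the resulting variable $R(f)$ by $R^n_i(f)$. By \eqref{ker1} we have $\tau_{\phi_n}(m)\le C(1+m)^{1-\gamma}$, so
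\begin{equation}\label{decay}
\|\E_{i-m}R^n_i(f)\|_r\le C(1+m)^{1-\gamma}\|f(S)\|_r,\qquad m\ge0,\ r\in[1,2].
\end{equation}
Such bounds are summed by a dyadic argument of the type used in \cite{PU}.

\begin{lem}\label{lemSum}
Let $r\in[1,2]$ and $\delta>1-1/r$. If $U_i=\E_iU_i$ and $\|\E_{i-m}U_i\|_r\le K(1+m)^{-\delta}$ for all $i$ and $m\ge0$, then $\|\sum_{i=k}^{[nt]}U_i\|_r\le CKn^{1/r}$.
\end{lem}

\begin{proof}
Choose $J$ with $n\le2^J<2n$ and write
\[
U_i=(\E_i-\E_{i-1})U_i+\sum_{j=0}^{J-1}(\E_{i-2^j}-\E_{i-2^{j+1}})U_i+\E_{i-2^J}U_i .
\]
Martingale differences satisfy $\E|\sum D_i|^r\le2\sum\E|D_i|^r$ \cite{vBE}. So the first terms contribute at most $CKn^{1/r}$. For $m=2^j$, the variables $(\E_{i-m}-\E_{i-2m})U_i$ are martingale differences along each residue class of $i$ modulo $m$. They contribute at most $CKm(n/m)^{1/r}m^{-\delta}$, and these bounds sum over $j$ to at most $CKn^{1/r}$. The last terms contribute at most $Kn^{1-\delta}\le Kn^{1/r}$.
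\end{proof}

For $\psi\in L^1(\nu)+L^2(\nu)$ and an interval $I\subset[0,\infty)$ define
\[
T_n^I(\psi)_t=\sum_{i=k}^{[nt]}\iint\psi\big(x\phi_n(i-s)\big)\1_I(i-s)\,\wt N^n(ds,dx),\qquad T_n=T_n^{[0,\infty)}.
\]
Call $r\in[1,2]$ \emph{admissible} if $1/r>2-\gamma$. In that case $\ell_n=o(n^{1/r})$. Since $\gamma+1/\gamma>2$, every $q\in[1,\gamma\wedge2]$ is admissible. If in addition $q<2$, so is some $r>q$.

\begin{prop}\label{propRed}
For admissible $r$,
\begin{equation}\label{red1}
\E|S_n(f)_t-T_n(\Phi)_t|\le Cn^{1/r}\|f(S)\|_r .
\end{equation}
If (T$_q$) holds for some $q\in(1,\gamma\wedge2]$, then $\E|S_n(f)_t-T_n(\Phi)_t|=o(a_n(q,0))$.
\end{prop}

\begin{proof}
The difference $S_n(f)_t-T_n(\Phi)_t-\sum_iR^n_i(f)$ equals $T_n(\Phi_{\rho_n}-\Phi)_t+\sum_i(\mu_{\rho_n}-\mu)$. We bound it term by term using \eqref{scal}, \eqref{poi}, Lemma~\ref{lemPhi} and \eqref{bias}, and obtain
\begin{equation}\label{red2}
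\E\Big|S_n(f)_t-T_n(\Phi)_t-\sum_{i=k}^{[nt]}R^n_i(f)\Big|\le C\ell_n\|f(S)\|_1 .
\end{equation}
Now \eqref{red1} follows from \eqref{decay} and Lemma~\ref{lemSum} with $\delta=\gamma-1$.

Next split $f=f_\le+f_>$, where $f_\le=f\1_{\{|f|\le n^{1/q}\}}$. Integrating the tail bound (T$_q$) gives
\begin{equation}\label{trunc}
n\|f_>(S)\|_1=o(n^{1/q}),\qquad n^{1/r}\|f_\le(S)\|_r=o(n^{1/q})\quad\text{for }r>q,
\end{equation}
and $\|f_\le(S)\|_2^2=o(\log n)$ if $q=2$. Apply \eqref{red1} to $f_>$ with exponent $1$. Apply it to $f_\le$ with an admissible $r>q$ if $q<2$, and with $r=2$ if $q=2$.
\end{proof}

\subsection{Analysis of the first chaos}

If $m\in\N$ and $I\subset[m-1,2m-1)$, then for each $s$ at most $m$ indices $i$ satisfy $i-s\in I$. By \eqref{poi}, H\"older's inequality, \eqref{scal} and \eqref{ker1}, we get for $r\in[1,2]$
\begin{equation}\label{block}
\|T^I_n(\psi)_t\|_r\le2\Big(m^{r-1}n\int_I|\phi_n|^\beta\Big)^{1/r}|\psi|_r\le Cn^{1/r}m^{1-\gamma/r}|\psi|_r .
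\end{equation}
For $\gamma\le2$, call a pair $1<r_1<\gamma<r_2$ \emph{suitable} if either $\gamma<2$ and $r_2\le2$, or $\gamma=2$ and $1/r_1+1/r_2=1$. There are suitable pairs arbitrarily close to $(\gamma,\gamma)$.

\begin{lem}\label{lemT}
(a) If $r\in[1,2]$ and $r<\gamma$, then $\E|T^I_n(\psi)_t|\le Cn^{1/r}|\psi|_r$ for every $I$.

(b) If $\gamma\le2$ and $(r_1,r_2)$ is suitable, then $\E|T_n(\psi)_t|\le Ca_n(\gamma,0)(|\psi|_{r_1}+|\psi|_{r_2})$.
\end{lem}

\begin{proof}
For (a), sum \eqref{block} over $m=1,2,4,\dots$. For (b), let $M=n^{1/\gamma}$. The same summation gives
\[
\E|T_n^{(M,\infty)}(\psi)_t|\le Cn^{1/r_1}M^{1-\gamma/r_1}|\psi|_{r_1}=CM|\psi|_{r_1}.
\]
If $\gamma<2$, it also gives $\E|T_n^{[0,M]}(\psi)_t|\le CM|\psi|_{r_2}$. If $\gamma=2$, the isometry, H\"older's inequality and \eqref{scal} yield
\begin{align*}
\|T_n^{[0,M]}(\psi)_t\|_2^2&\le2n\int_0^M\sum_{l\ge0}\int\big|\psi(x\phi_n(v))\,\psi(x\phi_n(v+l))\big|\,\nu(dx)\,dv\\
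&\le Cn|\psi|_{r_1}|\psi|_{r_2}\int_0^M\sum_{l\ge0}(1+v)^{-2/r_2}(1+v+l)^{-2/r_1}\,dv .
\end{align*}
The last sum is at most $C/(1+v)$, so the integral is $O(\log n)$.
\end{proof}

The total effect of one jump of size $x$ is described by
\[
\bar\psi_n(u,x)=\sum_{l\ge0}\psi(x\phi_n(l+u)),\qquad u\in[0,1].
\]

\begin{prop}\label{propLim}
Let $\psi\in L^1(\nu)$, $q\in(1,\gamma\wedge2]$, $\vartheta\in\{0,1\}$ and $\omega(x)=|x|^{\beta/q}\log^\vartheta(2+|x|)$. Suppose that $|\bar\psi_n(u,x)|\le C\omega(x)\1_{\{|x|>c\}}$. Suppose also that there are continuous functions $\varphi_\pm$ on $[0,1]$ such that
\[
\sup_u\big|\bar\psi_n(u,x_n)/\omega(x_n)-\varphi_\pm(u)\big|\to0\quad\text{whenever }x_n\to\pm\infty\text{ and }x_n=O(n^{1/\beta}).
\]
(a) If $q<2$, then, stably,
\[
\frac{T_n(\psi)_t}{a_n(q,\vartheta)}\fd\beta^{-\vartheta}\int_0^t\!\int_\R\!\int_0^1\varphi_{\sgn x}(u)|x|^{\beta/q}\,\wt N'(ds,dx,du).
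\]
If $\varphi_\pm$ are constant, the convergence holds in $L^1$.

\noindent(b) If $q=2$, then $T_n(\psi)/a_n(2,\vartheta)\fd\sigma W$, where
\[
\sigma^2=\frac{c_L}{(2\vartheta+1)\beta^{2\vartheta+1}}\int_0^1(\varphi_+^2+\varphi_-^2)\,du .
\]
\end{prop}

\begin{proof}
Write $a_n=a_n(q,\vartheta)$ and $u_n(s)=\lceil ns\rceil-ns$, and let
\[
\bar T_n(\psi)_t=\int_0^{nt}\!\!\int\bar\psi_n(\lceil s\rceil-s,x)\,\wt N^n(ds,dx)=\int_0^t\!\int\bar\psi_n(u_n(s),n^{1/\beta}x)\,\wt N(ds,dx).
\]
This differs from $T_n(\psi)_t$ through the pairs $(i,s)$ with $s\le0$ and $k\le i\le nt$, with $0<s\le i<k$, or with $0<s\le nt<i$. Hence
\begin{equation}\label{edge}
\E|T_n(\psi)_t-\bar T_n(\psi)_t|\le C|\psi|_1\Big(\sum_{i=1}^ni^{1-\gamma}+k+\int_0^{nt}(1+nt-s)^{1-\gamma}ds\Big)\le C\ell_n|\psi|_1=o(a_n).
\end{equation}

(a) The function $a_n^{-1}\bar\psi_n(u_n(s),n^{1/\beta}x)-\beta^{-\vartheta}\varphi_{\sgn x}(u_n(s))|x|^{\beta/q}$ tends to $0$ pointwise. It is dominated by $C\omega(x)$, which is in $L^1(\nu)+L^2(\nu)$ because $1<q<2$. Therefore
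\[
a_n^{-1}\bar T_n(\psi)_t-\beta^{-\vartheta}\int_0^t\!\int\varphi_{\sgn x}(u_n(s))|x|^{\beta/q}\,\wt N(ds,dx)\Lone0 .
\]
This proves the claim for constant $\varphi_\pm$.

In general, the jumps with $|x|\le\eps$ contribute to the last integral, and to the limit, a term whose variance tends to $0$ with $\eps$, uniformly in $n$. Let $s_1<s_2<\dots$ be the positive times of the larger jumps. Each vector $(s_1,\dots,s_j)$ has a density. By the Riemann--Lebesgue lemma, $(u_n(s_j))_{j\ge1}$ converges stably to independent uniform variables, a fact used for the same purpose in \cite{BLP}. The compensators converge since $\int_0^t\varphi_\pm(u_n(s))\,ds\to t\int_0^1\varphi_\pm\,du$. The continuous mapping theorem and $\eps\to0$ give (a).

(b) The jumps of $L^n$ with $|x|>n^{1/\beta}$ contribute to $\bar T_n(\psi)_t$ a term with $L^1$-norm at most
\[
Cn\int_{|x|>n^{1/\beta}}\omega\,d\nu\le C\sqrt n\log^\vartheta n=o(a_n).
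\]
The remaining integral has independent increments, and its integrand is bounded by $C\sqrt n\log^\vartheta n=o(a_n)$. After normalisation, the logarithm of the characteristic function of an increment is therefore $-\theta^2/2$ times its variance, up to a factor $1+o(1)$. It remains to compute the variance.

The region $|x|\le\log n$ contributes $O(n(\log\log n)^3)=o(a_n^2)$. On $\log n<\pm x\le n^{1/\beta}$ the ratio $\bar\psi_n/\omega$ converges uniformly to $\varphi_\pm$, and the integral of $\omega^2$ with respect to $\nu$ is asymptotic to $c_L(\beta^{-1}\log n)^{2\vartheta+1}/(2\vartheta+1)$. So the variance at time $t$ is $(t\sigma^2+o(1))a_n^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thA}(i)}

We verify a uniform version of Hannan's condition \cite{Han}. Let $\phi$ be one of the kernels $\phi_n$, $h$ or $h\1_{[0,m]}$ with $m\in\N$. Then $1-\tau_\phi(1)\ge c$ and $\tau_\phi(j)-\tau_\phi(j+1)\le C(1+j)^{-\gamma}$, uniformly in $\phi$. With $P_j=\E_j-\E_{j-1}$, \eqref{key2} gives
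\begin{equation}\label{hannan}
\|P_{i-j}f(Y_i(\phi))\|_2\le C(1+j)^{-\gamma/2},\qquad j\ge0,
\end{equation}
the case $j=0$ being trivial. The right side is summable since $\gamma>2$.

Let $M_n(\phi)_t=n^{-1/2}\sum_{i=k}^{[nt]}\big(f(Y_i(\phi))-\E f(Y_i(\phi))\big)$. The $i$th summand equals $\sum_{j\ge0}P_{i-j}f(Y_i(\phi))$. Doob's inequality, applied for each $j$, gives
\begin{equation}\label{doob}
\Big\|\sup_t|M_n(\phi)_t-M_n(h)_t|\Big\|_2\le C\sum_{j\ge0}\min\Big\{(1+j)^{-\gamma/2},\ \|f(Y_0(\phi))-f(Y_0(h))\|_2\Big\}.
\end{equation}
The last norm tends to $0$ as $\phi\to h$ in $L^\beta$. This is clear for bounded continuous $f$. It extends to all $f\in L^2(w(y)dy)$ by approximation, because the densities of the $Y_0(\phi)$ are uniformly $O(w)$. So the right side of \eqref{doob} tends to $0$, both for $\phi=\phi_n$ as $n\to\infty$ and for $\phi=h\1_{[0,m]}$ as $m\to\infty$.

By the invariance principle for stationary $m$-dependent sequences, $M_n(h\1_{[0,m]})\to\eta_mW$ in $D([0,1])$, where $\eta_m^2$ is the sum of the covariances. By \eqref{hannan}, the covariance at lag $l\ge0$ is at most $C\sum_j(1+j)^{-\gamma/2}(1+j+l)^{-\gamma/2}$ in modulus, which is summable in $l$. Thus the series for $\eta^2$ converges absolutely and $\eta_m\to\eta$. By \cite[Theorem 3.2]{Bil}, $M_n(\phi_n)\to\eta W$. Finally, $n|\mu_{\rho_n}-\mu|\le C\ell_n=O(1)$. \qed

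\subsection{Proof of Theorem~\ref{thA}(ii) and (iii)}\label{secA23}

By Proposition~\ref{propRed} we may replace $S_n(f)$ by $T_n(\Phi)$. There is a suitable pair with $\Phi\in L^{r_1}(\nu)\cap L^{r_2}(\nu)$. On $|y|>1$ this follows from (G). On $|y|\le1$ it follows from $|\Phi(y)|\le Cy^2$ if $b=0$. If $d>1$, which is automatic for $\gamma=2$, we can take $r_1>\beta$ and use $|\Phi(y)|\le C|y|$.

Put $\kappa_\pm(\psi)=\int_0^\infty\psi(\pm k_\alpha v^{-d})\,dv$. The substitution $y=|k_\alpha|v^{-d}$ shows that
\[
\int_0^\infty|\psi(\pm k_\alpha v^{-d})|^rv^{\gamma-1}dv\le C|\psi|_r^r .
\]
H\"older's inequality, with $r=r_2$ on $(0,1)$ and $r=r_1$ on $(1,\infty)$, then gives $|\kappa_\pm(\psi)|\le C(|\psi|_{r_1}+|\psi|_{r_2})$. The space $C_c(\R\setminus\{0\})$ is dense in $L^{r_1}(\nu)\cap L^{r_2}(\nu)$. By Lemma~\ref{lemT}(b), it therefore suffices to prove the limit theorems for $T_n(\psi)$ with $\psi\in C_c(\R\setminus\{0\})$ and with the constants $\kappa_\pm(\psi)$.

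For such $\psi$ we check Proposition~\ref{propLim} with $q=\gamma$, $\vartheta=0$ and $\varphi_\pm=\kappa_\pm(\psi)$. By \eqref{ker1}, the $l$th term of $\bar\psi_n(u,x)$ vanishes unless $1+l\le C|x|^{1/d}$. This gives the required bound. Now let $x_n\to\pm\infty$ with $x_n=O(n^{1/\beta})$, and let $u_n\in[0,1]$ be arbitrary. Then $z=|x_n|^{1/d}$ is $o(n)$. By \eqref{ker2} and bounded convergence,
\[
\frac{\bar\psi_n(u_n,x_n)}z=\int_0^\infty\psi\big(\pm z^d\phi_n([zv]+u_n)\big)\,dv\longrightarrow\kappa_\pm(\psi),
\]
since the integrands vanish for $v>C$. \qed

\subsection{Proof of Theorem~\ref{thA}(iv)}

Here $d\le1$, so $\beta>1$ and $1/2<1/\gamma\le\bar H<1$. If $d<1$, fix $r\in(1/\bar H,\gamma)$. If $d=1$, then $\bar H=1/\gamma$, and we fix an admissible $r>\gamma$. In the latter case $\alpha\in\N$, and \eqref{ker3} gives
\begin{equation}\label{far}
\E|T_n^{(k,\infty)}(\psi)_t|\le Cn^{2-\gamma}|\psi|_1\le Cn^{1/r}|\psi|_1 .
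\end{equation}
We bound $T_n(\Psi)$ by Lemma~\ref{lemT}(a) if $d<1$, and by \eqref{block} and \eqref{far} if $d=1$. Together with Lemma~\ref{lemPhi} and \eqref{red1}, this gives for every $f$
\[
\E|S_n(f)_t-bT_n(\chi)_t|\le Cn^{1/r'}\|f(S)\|_{r'},\qquad r'\in\{1,r\}.
\]
The expression inside the modulus is linear in $f$. By \eqref{trunc} with $q=1/\bar H$, the left side is $o(n^{\bar H})$. It remains to prove that
\begin{equation}\label{lin}
n^{-\bar H}T_n(\chi)\Lone A .
\end{equation}
By \eqref{block}, $\|T_n^{[0,k]}(\chi)_t\|_2=O(\sqrt n)$. In $T_n^{(k,\infty)}(\chi)$ we may replace $\chi(y)$ by $y$ at a cost $O(n^{1/r})$ in $L^1$. This follows from Lemma~\ref{lemT}(a) or \eqref{far}, since $y\1_{\{|y|>1\}}$ lies in $L^{r'}(\nu)$ for $r'<\beta$. After division by $n^{\bar H}$ we are left with
\[
\int\Big(\int_{(k-1)/n}^{[nt]/n}\wt g_n\big(\lceil nu\rceil/n-s\big)\,du\Big)dL_s .
\]
By Lemma~\ref{lemKer}, the inner integrand vanishes for $u\le s$ and tends to $g^{(k)}(u-s)$ for $u>s$. It is bounded by $C(u-s)^{-d}$ if $d<1$, and by $C(1+u-s)^{-1}$ if $d=1$. So the inner integral converges to the kernel of $A_t$, and it is dominated by $C(1+|s|)^{-d}\in L^\beta(\R)$. The kernels thus converge in $L^\beta(\R)$, and \eqref{lin} follows because $\beta>1$. \qed

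\subsection{Proof of Theorem~\ref{thB}}

Write $S_n(f)=S_n'+S_n''$, with summands $f(Y^n_i)-\E_{i-k}f(Y^n_i)$ and $\E_{i-k}f(Y^n_i)-\mu$, respectively.

\emph{The term $S_n'$.} Since $h=0$ on $[k,\infty)$, we have $\E_{i-k}f(Y_i(h))=\mu$. So $n^{-1/2}S_n'-M_n(h)$ is a sum of $k$ martingales, and its $L^2$-norm is at most $k\|f(Y_0(\phi_n))-f(Y_0(h))\|_2\to0$. By $k$-dependence, $M_n(h)\to\eta W$.

Up to at most $k$ summands, an increment of $M_n(h)$ is a function of the increments of $L$ over the same interval. Hence any weak limit point of $(M_n(h),L)$ is a stochastically continuous process with independent increments. Its first component is Gaussian and its second has no Gaussian part. By the L\'evy--Khintchine formula the two are independent. Thus $M_n(h)\to\eta W$ stably, with $W$ independent of $L$.

\emph{The term $S_n''$.} Let $F^n_u=\int\wt g_n(\lceil nu\rceil/n-s)\,dL_s$, so that $Y^n_i=Y_i(\phi_n\1_{[0,k]})+n^{H-k}F^n_{i/n}$. We claim that
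\begin{equation}\label{Fconv}
F^n\to F\quad\text{in probability in }L^j([0,1]),\text{ for every }j\in\N .
\end{equation}
Delete the jumps $(s,x)$ of $L$ with $|x|>K(1+|s|)^d$. This changes nothing outside an event of probability $O(K^{-\beta})$. After the deletion, $F^n_u$ and $F_u$ are compensated Poisson integrals. By \eqref{ker3}, their integrands are dominated by $C|x|(1+|s|)^{-d}\1_{\{|x|\le K(1+|s|)^d\}}$, which is bounded and square integrable. The integrands also converge pointwise. So all cumulants, and hence all moments, of $F^n_u-F_u$ tend to $0$ boundedly in $u$, and those of $F_u$ are bounded. Integrating over $u$ and letting $K\to\infty$ proves \eqref{Fconv}.

In particular, $\max_i|F^n_{i/n}|=O_\P(n^{1/j})$ for each $j$. So with probability tending to one, all the numbers $y_i=n^{H-k}F^n_{i/n}$ lie in $[-1,1]$. By Lemma~\ref{lemBias}, the scale parameter of $Y_i(\phi_n\1_{[0,k]})$ is $\rho_0+O(1/n)$. Lemma~\ref{lemPhi} and Taylor's formula then give, for any integer $1\le m\le m^\star$,
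\[
\E_{i-k}f(Y^n_i)-\mu=\Phi(y_i)+O(1/n)=\frac{\Phi^{(m)}(0)}{m!}y_i^m+O\big(|y_i|^{m+1}+1/n\big).
\]
If $m^\star<\infty$, then \eqref{Fconv} yields $(S_n'')_t=n^{1-\theta^\star}(B_t+o_\P(1))+O_\P(1)$. If $m^\star=\infty$, a large $m$ gives $(S_n'')_t=O_\P(1)$. Comparing the orders of $S_n'$ and $S_n''$ finishes the proof. \qed

\section{Proofs of Theorems~\ref{thC} and~\ref{thD}}\label{sec5}

\subsection{Proof of Theorem~\ref{thC}}

Let $\vartheta=\1_{\{q=\gamma\}}$, $a_n=a_n(q,\vartheta)$ and $f_0=f-f_p$. For each $\eps>0$ we have
\begin{equation}\label{f0}
|f_0(x)|\le\eps|x|^p+G_\eps(x),
\end{equation}
where $G_\eps$ is square integrable with compact support.

\emph{Step 1: $\E|S_n(f)_t-T_n(\Phi)_t|=o(a_n)$.} By \eqref{f0}, the function $f_0$ satisfies (T$_q$), so Proposition~\ref{propRed} applies to it. By \eqref{red2}, it remains to bound $\sum_iR^n_i(f_p)$.

By Lemma~\ref{lemMom} there is $r_1>q$ with $\|R^n_i(f_p)\|_{r_1}\le C$. Let $1\le r_0<q\le r<r_1$, and define $\theta$ by $1/r=\theta/r_0+(1-\theta)/r_1$. H\"older's inequality and \eqref{decay} with exponent $r_0$ give
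\[
\|\E_{i-m}R^n_i(f_p)\|_r\le C(1+m)^{-\theta(\gamma-1)} .
\]
We have $\theta\to1$ as $r_0,r\to q$, and $\gamma-1>1-1/q$ since $q$ is admissible. So we can arrange $\theta(\gamma-1)>1-1/r$, with $r\in(q,2)$ if $q<2$ and with $r=2$ if $q=2$. Lemma~\ref{lemSum} bounds the sum by $Cn^{1/r}=o(a_n)$.

\emph{Step 2: small arguments of $\Phi$.} Write $\Phi=b\chi+\Psi\1_{[-1,1]}+\psi$, where $\psi(y)=\Phi(y)\1_{\{|y|>1\}}$. The middle term lies in $L^r(\nu)$ for all $r\ge1$. By Lemma~\ref{lemT}, its contribution in $L^1$ is $O(\sqrt n)$ if $\gamma>2$ and $O(a_n(\gamma,0))$ if $\gamma\le2$. This is $o(a_n)$ in all four cases.

The same bounds hold for $b\chi$ if $d>1$. If $d\le1$ and $b\ne0$, we use \eqref{lin} and the hypothesis $1/q\ge\bar H$. They show that $bT_n(\chi)/a_n$ tends in $L^1$ to $bA$ if $1/q=\bar H$ and $\vartheta=0$, and to $0$ otherwise.

\emph{Step 3: large arguments of $\Phi$.} By \eqref{f0} and \eqref{pow2} below, $|\psi(y)-f_p(y)|\le\eps|y|^p+C_\eps$ for every $\eps>0$. Hence $|\psi(y)|\le C|y|^p\1_{\{|y|>1\}}$, so $\psi\in L^1(\nu)$, and
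\begin{equation}\label{homog}
|x|^{-p}\psi(xa)\to f_p(\pm a)\quad\text{as }x\to\pm\infty,\text{ uniformly for bounded }a .
\end{equation}
Put $z=|x|^{1/d}$. By \eqref{ker1}, the $l$th term of $\bar\psi_n(u,x)$ is at most
\begin{equation}\label{term}
C|x|^p(1+l)^{-pd}\1_{\{1+l\le Cz\}}
\end{equation}
in modulus. This gives the bound required in Proposition~\ref{propLim}.

If $q<\gamma$, then $pd>1$. By \eqref{ker1}, \eqref{homog}, \eqref{term} and dominated convergence, that proposition applies with $\varphi_\pm=\lambda_\pm$. These functions are continuous because their series converge uniformly. This proves (i) and (iii).

If $q=\gamma$, then $pd=1$. Let $x=x_n\to\pm\infty$ with $x_n=O(n^{1/\beta})$, so that $z=|x|^p=o(n)$. By \eqref{term}, the indices outside $\log z\le l\le z/\log z$ contribute $O(z\log\log z)$. For the remaining indices, \eqref{ker2} gives $x\phi_n(l+u)=\pm(z/l)^d(k_\alpha+o(1))$, uniformly in $l$ and $u$. By \eqref{homog}, the $l$th term equals $(z/l)(f_p(\pm k_\alpha)+o(1))$. Hence
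\[
\bar\psi_n(u,x)=\big(f_p(\pm k_\alpha)+o(1)\big)\,z\log z .
\]
Since $\log z=p\log|x|$, Proposition~\ref{propLim} applies with $\vartheta=1$ and $\varphi_\pm=pf_p(\pm k_\alpha)$. As $p/\beta=1/\gamma$, this proves (ii) and (iv). \qed

\subsection{Proof of Theorem~\ref{thD}}

Let $a_n=a_n(q,0)$, so that $n=o(a_n^2)$, and put $D_i=f(Y^n_i)-\E_{i-1}f(Y^n_i)$. Given the past at time $i-1$, the variable $Y^n_i$ is a shift of $Y_i(\phi_n\1_{[0,1]})$. Its conditional density $\pi^n_i$ is therefore bounded and Lipschitz, uniformly in $i$ and $n$. In particular $\E_{i-1}f(Y^n_i)\le C$. Likewise $\Phi_\rho$ is bounded and even, so $|\Phi_{\rho_n}|_r+|\Phi|_r\le C$ for each $r\ge1$.

\emph{Step 1: reduction.} The variables $R^n_i(f)-\E_{i-1}R^n_i(f)-D_i$ are compensated integrals over $(i-1,i]$. They are independent and have bounded variance, so their sum is $O_\P(\sqrt n)$.

Fix $\tau^*<1$ with $\tau_{\phi_n}(1)<\tau^*$ for all large $n$. In the setting of Lemma~\ref{lemKey}, the function $f^*(y)=\E f(y+Q_{1-\tau^*})$ is bounded. The variable $\E[R(f)\,|\,\G_{\tau^*}]$ is the remainder $R(f^*)$ formed from the process $(Q_{\tau\tau^*})_{\tau\le1}$. So \eqref{key1} gives $\|\E_{i-m}R^n_i(f)\|_2\le Cm^{1-\gamma}$ for $m\ge1$. By Lemma~\ref{lemSum}, $\sum_i\E_{i-1}R^n_i(f)=O_\P(n^{1/r})$ for every admissible $r$. With \eqref{red2} we obtain
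\[
S_n(f)_t=\sum_{i=k}^{[nt]}D_i+T_n(\Phi)_t+o_\P(a_n).
\]

If $q<\gamma$, then $T_n(\Phi)_t=o_\P(a_n)$ by Lemma~\ref{lemT}(a), and we put $\xi_i=0$. If $q=\gamma$, we may replace $\Phi$ by some $\psi\in C_c(\R\setminus\{0\})$, as in Section~\ref{secA23}. We then put $\xi_i=\bar T_n(\psi)_{i/n}-\bar T_n(\psi)_{(i-1)/n}$. These variables are i.i.d.\ with $\E|\xi_i|\le C$. By \eqref{edge}, it remains to find the limit of $a_n^{-1}\sum_{i=k}^{[nt]}(D_i+\xi_i)$.

Section~\ref{secA23} gives the limit law of $a_n^{-1}\sum_{i=1}^n\xi_i$. Let $e^{\Xi(\theta)}$ be its characteristic function, with $\Xi$ the L\'evy--Khintchine exponent. Since the $\xi_i$ are i.i.d., it follows that $n(\E e^{\ii\theta\xi_1/a_n}-1)\to\Xi(\theta)$.

\emph{Step 2: conditional characteristic functions.} The variable $\xi_i$ depends only on the jumps of $L^n$ in $(i-1,i]$ of modulus greater than some $c>0$. The other jumps in this interval contribute to $Y^n_i$ an independent summand. Its characteristic function is at most $\exp(-c'|\theta|^\beta)$ for $|\theta|\ge1$, because $\phi_n$ is bounded below on $[1/2,1]$. So $Y^n_i$ has a uniformly bounded density given the past and the larger jumps. This implies $\E_{i-1}|D_i\xi_i|\le C$.

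We have $|(e^{\ii x}-1)(e^{\ii y}-1)|\le|xy|$ and $|\mathcal E(x)-\mathcal E(y)|\le|x-y|(|x|+|y|)$. Since $\E_{i-1}D_i=0$, these inequalities give
\[
\E_{i-1}e^{\ii\theta(D_i+\xi_i)/a_n}-1=\E_{i-1}\mathcal E\big(\theta f(Y^n_i)/a_n\big)+\big(\E e^{\ii\theta\xi_1/a_n}-1\big)+O(a_n^{-2}).
\]
The function $|y|f(y)^2$ is integrable on $[-1,1]$, and $f\le1$ elsewhere. As $\pi^n_i$ is Lipschitz, the first term on the right equals $\pi^n_i(0)J_n(\theta)+O(a_n^{-2})$, where
\[
J_n(\theta)=\int_{-1}^1\mathcal E(\theta f(y)/a_n)\,dy=a_n^{-q}\int_{|y|\le a_n^q}\mathcal E(\theta f(y))\,dy .
\]
Thus $nJ_n(\theta)\to J(\theta)$, with $J(\theta)=\int_\R\mathcal E(\theta f(y))\,dy$ if $q<2$, and $J(\theta)=-\theta^2$ if $q=2$.

The variable $\pi^n_i(0)$ is a bounded Lipschitz function of $Y_i(\phi_n\1_{(1,\infty)})$, and its mean is $\pi_{\rho_n}(0)$. Cutting the kernel at $m$ gives a bounded $m$-dependent sequence, with an $L^1$-error that tends to $0$ as $m\to\infty$, uniformly in $n$. Hence $n^{-1}\sum_{i=k}^{[nt]}\pi^n_i(0)\to t\pi_{\rho_0}(0)$ in probability. For every step function $\theta(\cdot)$ on $[0,1]$ we conclude that
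\[
\prod_{i=k}^n\E_{i-1}e^{\ii\theta(i/n)(D_i+\xi_i)/a_n}\longrightarrow\exp\int_0^1\big(\pi_{\rho_0}(0)J(\theta(s))+\Xi(\theta(s))\big)ds
\]
in probability, since each factor is $1+O(1/n)$.

If the product of the conditional characteristic functions of an adapted array converges in probability to a non-zero constant, then the characteristic function of the row sum converges to that constant \cite{Jak}. So the limit is a sum of two independent L\'evy processes with exponents $\pi_{\rho_0}(0)J$ and $\Xi$. This is the assertion. \qed

\section{Auxiliary results}\label{sec6}

A bound of the type \eqref{bias} for $\gamma\neq2$ appears in \cite[Lemma 5.3]{BLP}. We give a proof for all $\gamma>1$. For $\beta<1$ it uses the following information on the zeros of $h$. Let $I=(0,\infty)$ if $\alpha\notin\N$, and $I=(0,k)$ if $\alpha\in\N$.

\begin{lem}\label{lemZero}
If $v_0\in I$ and $h(v_0)=0$, then $|h(v)|\ge c|v-v_0|$ near $v_0$.
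\end{lem}

\begin{proof}
Let $a\in(0,1]$ be such that $\alpha-a$ is an integer. Put $k'=k-1$ if $a<1$, and $k'=k-2$ if $a=1$. Define
\[
u_m(v)=\sum_{l=0}^k(-1)^l\binom kl(v-l)_+^{a+m},\qquad 0\le m\le k'.
\]
Then $h$ is one of the $u_m$.

The polynomials $P_{k,j}(z)=(-1)^j\sum_{l\le j}\binom kl(-z)^l$ satisfy $P_{k,0}=1$ and
\[
P_{k,j}(z)=(z-1)P_{k-1,j-1}(z)+\binom{k-1}jz^j .
\]
So $P_{k,j}(z)\ge1$ for $z\ge1$ and $0\le j<k$. Let $v\in(j,j+1)$ with $0\le j<k$. If $a=1$, then $(-1)^ju_0'(v)=P_{k,j}(1)\ge1$. If $a<1$, the Gamma integral gives
\[
(-1)^ju_0'(v)=\frac a{\Gamma(1-a)}\int_0^\infty t^{-a}e^{-tv}P_{k,j}(e^t)\,dt\ge av^{a-1}.
\]
In this case $u_0$ has no zero in $(k,\infty)$, by \eqref{ker4} with $a$ in place of $\alpha$. The same formula shows that $|u_0|$ decreases there, so $u_0(k)\ne0$. This proves the lemma for $u_0$. It also shows that $u_0$ has at most one zero in each $[j,j+1]$ with $0\le j<k$. Since $u_0(0)=0$, and $u_0(k)=0$ if $a=1$, there are at most $k'$ zeros in $I$.

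For $1\le m\le k'$, the function $u_m$ is $C^1$, satisfies $u_m'=(a+m)u_{m-1}$, and tends to $0$ at both ends of $I$. Let $z_m$ be its number of zeros in $I$, and let $z_m^*$ be the number of those at which $u_m'=0$. Rolle's theorem gives $z_{m-1}\ge z_m+1+z_m^*$. Summing over $m$ yields $k'\ge z_0\ge k'+\sum_mz_m^*$. Hence all $z_m^*$ vanish.
\end{proof}

\begin{lem}\label{lemBias}
The function $\delta_n=\big||\phi_n|^\beta-|h|^\beta\big|$ satisfies $\int_0^k\delta_n\le C/n$ and $\int_0^\infty\delta_n\le C\ell_n/n$.
\end{lem}

\begin{proof}
By \eqref{ker1}, $\int_n^\infty\delta_n\le Cn^{1-\gamma}\le C\ell_n/n$. If $\beta\ge1$, the mean value theorem and \eqref{ker1} give $\delta_n(v)\le Cn^{-1}(1+v)^{1-\gamma}$, and both claims follow.

Let $\beta<1$. Then $\delta_n\le|h|^{\beta-1}|\phi_n-h|$. On $(0,1]$ we have $\phi_n(v)=h(v)\zeta(v/n)$, so $\delta_n\le C/n$. By Lemma~\ref{lemZero}, $|h|^{\beta-1}$ is integrable on compact subsets of $I$. So the integral of $\delta_n$ over such a set is $O(1/n)$. If $\alpha\notin\N$, then \eqref{ker4} gives $|h(v)|\ge cv^{-d}$ for $v\ge k+1$. Hence $\delta_n(v)\le Cn^{-1}v^{1-\gamma}$ there, which finishes this case.

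If $\alpha\in\N$, the interval $(k,\infty)$ is covered by \eqref{ker3}, and only $(k-1,k)$ remains. On this interval $h(v)=-(-1)^k(v-k)^\alpha$. Extend $\zeta$ to a $C^k$ function on $\R$. The $k$th difference of $t^\alpha\zeta(t)$ with step $1/n$ is locally $O(n^{-k})$. Therefore
\[
\phi_n(v)=h(v)\zeta\big((v-k)/n\big)+O(n^{-d}),\qquad k-1<v<k .
\]
It follows that $\delta_n\le C(n^{-1}+n^{-\gamma})\le C/n$ on $(k-1,k)$.
\end{proof}

For the last lemma, let $0<p<\beta$ and $p'=p\wedge1$. H\"older continuity of $f_p$ if $p\le1$, or the mean value theorem if $p>1$, gives
\begin{equation}\label{pow1}
|f_p(x+y)-f_p(x)|\le C\big(|y|^p+|x|^{p-p'}|y|^{p'}\big).
\end{equation}
Taking $y=\rho S$, we get for fixed $\rho$
\begin{equation}\label{pow2}
\big|\E f_p(x+\rho S)-\E f_p(\rho S)-f_p(x)\big|\le C(1+|x|^{p-p'}).
\end{equation}
The lemma says that removing the first chaos from $f_p(Q_1)$ improves its integrability beyond the order $\beta/p$.

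\begin{lem}\label{lemMom}
If $1\le r<\beta/(p-p'/2)$, then $\|R(f_p)\|_r\le C\rho^p$.
\end{lem}

\begin{proof}
By homogeneity we may take $\rho=1$. Let $\Phi_1$ be formed from $f_p$. Let $J_1,\dots,J_M$ be the jumps of $Q$ of modulus greater than $1$, so that $Q_1=Q_1'+\sum_jJ_j$. Let $J^*$ be the largest of them in modulus, with $J^*=0$ if $M=0$. Then
\[
R(f_p)=f_p(Q_1)-\sum_{j\le M}\Phi_1(J_j)+R'.
\]
Here $R'$ is a constant plus the compensated integral of a bounded, square integrable function. So $R'$, $Q_1'$ and $M$ have moments of all orders.

Put $V=1+|Q_1'|+\sum_j|J_j|-|J^*|$. Given $M$, the $J_j$ are independent with $\P(|J_j|>x)=x^{-\beta}$ for $x\ge1$. Hence $J^*$ has moments of all orders below $\beta$. Since
\[
\sum_j|J_j|-|J^*|\le\sum_{j<l}|J_j|\wedge|J_l|,
\]
the variable $V$ has moments of all orders below $2\beta$.

We compare $f_p(Q_1)$ and $\Phi_1(J^*)$ with $f_p(J^*)$ by \eqref{pow1} and \eqref{pow2}. For the other jumps we use $|\Phi_1(J_j)|\le CV^p$. This gives
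\[
|R(f_p)-R'|\le C\big((1+M)V^p+|J^*|^{p-p'}V^{p'}\big).
\]
By H\"older's inequality, the right side is in $L^r$ if $rp<2\beta$ and $r(p-p')/\beta+rp'/(2\beta)<1$. Both inequalities follow from $r<\beta/(p-p'/2)$.
\end{proof}

\end{document}
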